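# A short proof of the detection threshold for shuffled linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong, Wu and Xu showed that in dimension $d=o(\log n/\log\log n)$, shuffled linear regression can be detected in nearly linear time up to noise variance of order $1/(d\log d)$, and cannot be detected beyond it. We give a short elementary proof. The test compares two standardized histograms, and the lower bound counts cycles of a random permutation. The proof needs no orthogonal polynomials, normal approximation or complex analysis. A short additional argument determines the threshold, up to constants, for all $d=o(n/\log n)$, which was left open.

## 1. Introduction

We observe i.i.d. covariates $X_1,\dots,X_n\sim N(0,I_d)$ and real responses $Y_1,\dots,Y_n$. Under $\mathbb P_0$ the responses are i.i.d. $N(0,1+\sigma^2)$ and independent of $X$. Under $\mathbb P_1$,
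$$Y_{\tau(i)}=\langle X_i,\beta\rangle+\sigma Z_i ,$$
where $\beta$ is a uniform unit vector, $\tau$ is a uniform permutation, the $Z_i$ are $N(0,1)$, and $X,\beta,\tau,Z_1,\dots,Z_n$ are independent.

Limits are taken as $n\to\infty$, with $d$ and $\sigma$ depending on $n$. *Strong detection* means that both error probabilities of a test tend to $0$. Write
$$h=d\log(d+1),\qquad \rho=(1+\sigma^2)^{-1/2},\qquad V_i=\rho Y_i,\qquad L=\frac{d\mathbb P_1}{d\mathbb P_0}.$$
Under either hypothesis, the $V_i$ are i.i.d. with the standard normal law $\gamma$.

### The main theorem

The following is the threshold theorem of Gong, Wu and Xu [GWX, Theorems 2 and 4].

**Theorem 1.** *There is an absolute constant $c>0$ such that the following hold.*

*(a) If $d=o(\log n/\log\log n)$, $\sigma\to0$ and $\sigma^2\le c/h$, then strong detection is possible in time $n^{1+o(1)}$.*

*(b) If $d\to\infty$ and $\sigma^2\ge \dfrac{(1+\varepsilon)\pi^2}{3d\log d}$ for a fixed $\varepsilon>0$, then $\mathbb E_0L^2\to1$.*

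*(c) For all $n$, $d$ and $\sigma>0$, we have $\mathbb E_0L^2\le e^{\pi^2/(6\sigma^2)}$. In particular, $\mathbb E_0L^2=O(1)$ if $\sigma=\Omega(1)$, and $\mathbb E_0L^2\to1$ if $\sigma\to\infty$.*

By Cauchy–Schwarz, $\mathbb E_0L^2=O(1)$ rules out strong detection, and $\mathbb E_0L^2\to1$ gives $\mathrm{TV}(\mathbb P_0,\mathbb P_1)\to0$. So for fixed $d$, strong detection is possible exactly when $\sigma\to0$. For growing $d=o(\log n/\log\log n)$, the threshold is $\sigma^2\asymp1/(d\log d)$. In [GWX], part (b) also assumes $d\le n/(\log n)^3$, which we do not need.

In the larger range $d=o(n/\log n)$, the best known sufficient condition was $\sigma=o(1/h)$ [GWX, Theorem 3], and the threshold was left open. Li [Li] records the conjecture of Gong, Wu and Xu that it remains $\sigma^2\asymp 1/(d\log d)$.

### What is new

**A simpler proof.** The only earlier proof of Theorem 1 that I know of is in [GWX].

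- For (a), [GWX] use Hermite moments. Their analysis needs a multivariate Stein–Malliavin normal approximation, an appendix of computations to apply it, and a coupling. Section 2 uses bin counts, Stirling's formula and a variance bound.
- For (b) and (c), [GWX] use Mehler's Hermite expansion, Pólya's theorem, a contour integral and a case analysis of the overlap. Section 3 uses a direct count of cycles and dominated convergence.

Sections 2 and 3 are the whole proof.

**The threshold in high dimension.** The test of Section 2 is not limited to small $d$, and Section 4 shows that it is optimal up to constants.

**Theorem 2.** *Let $d=o(n/\log n)$ and*
$$\sigma_*=\frac{\sqrt{\min\{h,\ \log(n/h)\}}}{h}.$$

*(a) If $\sigma\to0$ and $\sigma\le10^{-6}\sigma_*$, then strong detection is possible.*

*(b) If $d\to\infty$ and $\sigma\ge100\,\sigma_*$, then $\mathrm{TV}(\mathbb P_0,\mathbb P_1)\to0$.*

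Thus one test covers the detection ranges of all three tests in [GWX, Theorems 1–3]. The conjectured threshold is correct when $d\log d=O(\log n)$ and false when $d\log d\gg\log n$. The constants are not optimized.

Theorem 2 of [GWX] is stated for a particular statistic, the sliced-moment statistic. The appendix gives a short proof for that statistic too, and nothing else depends on it. We do not treat the extensions in [GWX] to estimation and to sparse $\beta$.

### Credit

Scanning a net of directions with a histogram distance comes from [GWX]. Their histogram is unweighted and confined to $[-\frac12,\frac12]$, and its guarantee is $\sigma=o(1/h)$. Our change is to standardize the counts and extend the bins far into the tail.

The cycle decomposition of the second moment goes back to Bai and Hsing [BH]; see also [JWX]. Elimelech and Huleihel used Poisson approximation of cycle counts in [EH1]. For known $\beta$, they obtained a second-moment bound uniform in $n$ by Hermite expansion [EH2]. Lemma 3 below is a two-point analogue of Rice's level-crossing formula, and the count in Lemma 6 is classical (see [AT]). Liang and Han [LH] found a crossover like the one in $\sigma_*$ for the $\chi^2$-divergence of Gaussian permutation mixtures.

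## 2. Detection: proof of Theorems 1(a) and 2(a)

The idea is as follows. Noise moves each point by about $\sigma$, so it barely changes the standardized count of a bin of width $w\gg\sigma$. This remains true out to distance $1/w$ from the origin, provided the bins there contain data. That gives up to $1/w^2$ usable bins. About $h$ bins suffice to beat a union bound over directions.

Assume the hypotheses of Theorem 2(a). Inequalities in this section are for large $n$.

### The test

Put
$$m=\min\{1/\sigma,\log\log n\},\qquad M=\lceil\max\{8h,m\}\rceil,$$
$$R=\sqrt{\min\{M,\log(n/M)\}},\qquad w=R/M .$$
Then $M\to\infty$, $n/M\to\infty$, $w\ge1/M$ and $Rw\le1$. Moreover,
$$\sigma\le1.5\cdot10^{-5}\,w. \tag{1}$$
Indeed, if $M=\lceil 8h\rceil$, then $M\le10h$ and so $w\ge\sigma_*/15$. Otherwise $M=\lceil m\rceil$, $w=M^{-1/2}$ and $\sigma\le1/m=o(w)$.

Split $[0,R)$ into the $M$ bins $I_j=[(j-1)w,jw)$. Let $p_j=\gamma(I_j)$ and $s_j=\sqrt{np_j}$. All expected counts are large:
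$$s_j^2\ge \frac{nw\,e^{-R^2/2}}{\sqrt{2\pi}}\ge\sqrt{\frac{n}{2\pi M}}\ge400. \tag{2}$$
For $u,v\in\mathbb R^n$, let $N_j(u)=\#\{i:u_i\in I_j\}$ and
$$D(u,v)=\sum_{j=1}^M\frac{|N_j(u)-N_j(v)|}{s_j}.$$

The candidate directions are
$$\mathcal N=\{z/\|z\|_2:\ z\in\mathbb Z^d,\ 0<\|z\|_\infty\le M^2\}.$$
Considering $d\le\sqrt M$ and $d>\sqrt M$ separately gives
$$d\log M\le\max\{\sqrt M\log M,\ 2h\}. \tag{3}$$
The right side is at most $M/4$, so $|\mathcal N|\le(2M^2+1)^d\le M^{3d}\le e^{3M/4}$.

Write $Xb=(\langle X_i,b\rangle)_{i\le n}$. **The test rejects $\mathbb P_0$ if $D(Xb,V)\le M/40$ for some $b\in\mathcal N$.**

### Correlated samples have close histograms

A *standard pair* is a jointly Gaussian pair of $N(0,1)$ variables.

**Lemma 3.** *Let $(U,U')$ be a standard pair with correlation $\cos\theta$, where $\theta\in[0,\pi]$. For $a\ge0$, the probability that exactly one of $U,U'$ lies in $[a,\infty)$ is at most $(\theta/\pi)e^{-a^2/2}$.*

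*Proof.* In polar coordinates, $(U,U')=(\xi\cos\phi,\ \xi\cos(\phi-\theta))$, where $\phi$ is uniform on the circle and independent of $\xi$. The event requires $\xi\ge a$, which has probability $e^{-a^2/2}$. Given $\xi$, the set $\{\phi:U\ge a\}$ is an arc, and $\{\phi:U'\ge a\}$ is the same arc rotated by $\theta$. Their symmetric difference has length at most $2\theta$. ∎

**Lemma 4.** *If $(U_i,U'_i)_{i\le n}$ are i.i.d. standard pairs with correlation $\cos\theta$, then*
$$\mathbb E\,D(U,U')\le M\sqrt{5\theta/w},\qquad \operatorname{Var}D(U,U')\le4M.$$

*Proof.* Let $I_j=[a,a+w)$. Since $(a+w)^2\le a^2+2Rw\le a^2+2$, we have $p_j\ge we^{-1-a^2/2}/\sqrt{2\pi}$. Lemma 3 at the two endpoints of $I_j$ gives
$$\mathbb E\big(\mathbf 1_{I_j}(U_i)-\mathbf 1_{I_j}(U_i')\big)^2\le\frac{2\theta}{\pi}e^{-a^2/2}\le\frac{5\theta}{w}\,p_j .$$
These differences are centered and independent over $i$. Hence $\mathbb E|N_j(U)-N_j(U')|\le s_j\sqrt{5\theta/w}$, which bounds the mean.

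For the variance we use the Efron–Stein inequality [BLM, Theorem 3.1]: if $D$ is a function of independent variables and $D_i$ does not depend on the $i$th one, then $\operatorname{Var}D\le\sum_i\mathbb E(D-D_i)^2$.

Let $D_i$ be $D$ with the $i$th pair omitted from the counts. Then $|D-D_i|\le f(U_i)+f(U_i')$, where $f=\sum_j\mathbf 1_{I_j}/s_j$. Since $\int f^2\,d\gamma=M/n$, the variance is at most $4M$. ∎

### Independent samples do not

**Lemma 5.** *If $U\sim N(0,I_n)$, then $\mathbb P(D(U,v)\le M/40)\le4e^{-M}$ for every $v\in\mathbb R^n$.*

*Proof.* Stirling's formula gives the standard bounds
$$\max_k\mathbb P(\mathrm{Poi}(\lambda)=k)\le\lambda^{-1/2},\qquad \mathbb P(\mathrm{Poi}(n)=n)\ge\frac1{e\sqrt n}.$$
Treat the complement of $[0,R)$ as one more bin, of mass $p_0\ge\frac12$. The $M+1$ counts are distributed as independent $\mathrm{Poi}(np_j)$ variables conditioned to have sum $n$. So each value of $(N_1(U),\dots,N_M(U))$ has probability at most
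$$e\sqrt n\,\prod_{j=0}^M(np_j)^{-1/2}\le4\prod_{j=1}^M s_j^{-1}.$$
Summing over all values and using $s_j\ge20$ from (2),
$$\mathbb E\,e^{-40D(U,v)}\le4\prod_{j=1}^M\Big(\frac1{s_j}\sum_{k\in\mathbb Z}e^{-40|k|/s_j}\Big)\le4\prod_{j=1}^M\Big(\frac1{s_j}+\frac1{20}\Big)\le4\cdot10^{-M}.$$
By Markov's inequality, the probability in question is at most $4(e/10)^M\le4e^{-M}$. ∎

### Conclusion

*Under $\mathbb P_0$*, each $Xb$ is $N(0,I_n)$ and independent of $V$. By Lemma 5, the test rejects with probability at most $4e^{-M}|\mathcal N|\le4e^{-M/4}\to0$.

*Under $\mathbb P_1$*, condition on $\beta$ and $\tau$. Since $D$ ignores order, we may take $\tau$ to be the identity. Round $M^2\beta$ to a nearest integer vector and normalize it. This gives $b\in\mathcal N$ whose angle with $\beta$ is at most $\arcsin(\sqrt d/(2M^2))\le M^{-3/2}=o(w)$.

The variables $\langle X_i,b\rangle$ and $V_i$ are the projections of $(X_i,Z_i)$ on the unit vectors $(b,0)$ and $\rho(\beta,\sigma)$. By (1), the angle between these vectors is
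$$\theta\le M^{-3/2}+\arctan\sigma\le2\cdot10^{-5}w .$$
By Lemma 4, $D(Xb,V)$ has mean at most $M/100$ and variance at most $4M$. By Chebyshev's inequality, the test rejects with probability $1-O(1/M)$. This proves Theorem 2(a).

Once the $M$ weights $s_j$ are tabulated, the test takes $O(nd\,e^{3M/4})$ operations. If $d=o(\log n/\log\log n)$, then $h=o(\log n)$, so $\sigma_*^2=1/h$ and $M=o(\log n)$. The running time is then $n^{1+o(1)}$, which proves Theorem 1(a). ∎

## 3. Impossibility: proof of Theorem 1(b) and (c)

**Lemma 6.** *If $\tau$ is a uniform permutation of $\{1,\dots,n\}$ and $y_1,y_2,\ldots\ge0$, then*
$$\mathbb E\prod_{C\text{ cycle of }\tau}(1+y_{|C|})\le\exp\Big(\sum_{\ell\ge1}\frac{y_\ell}{\ell}\Big).$$

*Proof.* Fix lengths $\ell_1,\dots,\ell_k$ with sum $s\le n$. There are $n!/((n-s)!\,\ell_1\cdots\ell_k)$ ordered $k$-tuples of disjoint cycles with these lengths, and each occurs in $\tau$ with probability $(n-s)!/n!$. So when the product is expanded, the terms with $k$ factors $y$ have total expectation at most $(\sum_\ell y_\ell/\ell)^k/k!$. Sum over $k$. ∎

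For $|r|<1$, let $k_r$ be the density, relative to $\gamma\otimes\gamma$, of a standard pair with correlation $r$. Thus $k_r(u,\cdot)$ is the $\gamma$-density of $ru+\sqrt{1-r^2}\,Z$ with $Z\sim N(0,1)$. If $(U,U')$ is a standard pair with correlation $\alpha\in[-1,1]$, then
$$\mathbb E\,k_r(U,v)\,k_s(U',v')=k_{rs\alpha}(v,v'). \tag{4}$$
Indeed, both sides are continuous densities of $(rU+\sqrt{1-r^2}\,Z,\ sU'+\sqrt{1-s^2}\,Z')$, where $Z,Z'$ are fresh independent standard normals. On the diagonal, the bivariate normal density gives
$$k_r(v,v)\,\gamma(dv)=\frac1{\sqrt{2\pi(1-r^2)}}\exp\Big(-\frac{1-r}{1+r}\cdot\frac{v^2}2\Big)\,dv, \tag{5}$$
a measure of total mass $1/(1-r)$.

The likelihood ratio is $L=\mathbb E_{\beta,\tau}\prod_ik_\rho(\langle X_i,\beta\rangle,V_{\tau(i)})$. Write $L^2$ using independent copies $(\beta,\tau)$ and $(\beta',\tau')$, and integrate out each $X_i$ by (4). Put $q=\rho^2\langle\beta,\beta'\rangle$. Since $\tau'\tau^{-1}$ is uniform,
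$$\mathbb E_0[L^2\mid V]=\mathbb E_qF_q(V),\qquad\text{where}\quad F_q(V)=\mathbb E_\tau\prod_{i=1}^nk_q(V_i,V_{\tau(i)}). \tag{6}$$

For fixed $\tau$, the integral over $V$ factors over the cycles of $\tau$. In a cycle of length $\ell$, integrating all variables but one by (4), with $\alpha=1$, leaves $k_{q^\ell}(v,v)$. By (5), the cycle contributes
$$\frac1{1-q^\ell}\le1+x_\ell,\qquad\text{where}\quad x_\ell=\frac{|q|^\ell}{1-|q|^\ell}\le\frac{x_1}{\ell}.$$
The last step is Bernoulli's inequality. Lemma 6 now gives $\mathbb E_VF_q\le e^{\pi^2x_1/6}$.

Put $t=|\langle\beta,\beta'\rangle|$ and $W=2t/(1-t)\in[0,\infty]$. Since $x_1=t/(1+\sigma^2-t)\le\min\{W/2,\ \sigma^{-2}\}$,
$$\mathbb E_VF_q\le\exp\Big(\min\Big\{W,\ \frac{\pi^2}{6\sigma^2}\Big\}\Big). \tag{7}$$
Together with (6), this proves Theorem 1(c). Since $\mathbb E_0L^2\ge1$, Theorem 1(b) follows from (6), (7) and the next lemma.

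**Lemma 7.** *Fix $\varepsilon>0$ and let $K=\dfrac{d\log d}{2(1+\varepsilon)}$. Then $\mathbb E\,e^{\min\{W,K\}}\to1$ as $d\to\infty$.*

*Proof.* The variable $t$ has the law of $|\beta_1|$, and $\beta_1^2+\beta_2^2\sim\mathrm{Beta}(1,\frac{d-2}2)$ for $d\ge3$. So $\mathbb P(t>u)\le(1-u^2)^{(d-2)/2}$. Taking $u=x/(x+2)$,
$$\mathbb E\,e^{\min\{W,K\}}-1=\int_0^Ke^x\,\mathbb P(W>x)\,dx\le\int_0^Ke^x\Big(\frac{4(x+1)}{(x+2)^2}\Big)^{(d-2)/2}dx .$$
The last integrand tends to $0$ for each $x>0$, and it is at most $e^8$ on $[0,8]$. For large $d$,
$$\frac{d-2}2\log\frac x4\ge\Big(1+\frac\varepsilon2\Big)x\qquad\text{on }[8,K].$$
By concavity it suffices to check the endpoints. The case $x=8$ is clear, and at $x=K$ the left side is $(1+\varepsilon+o(1))K$. Since $4(x+1)/(x+2)^2\le4/x$, the integrand is at most $e^{-\varepsilon x/2}$ on $[8,K]$. Dominated convergence finishes the proof. ∎

This completes the proof of Theorem 1.

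## 4. High dimension: proof of Theorem 2(b)

If $h\le\log(n/h)$, then $\sigma^2\ge10^4/h$ and Theorem 1(b) applies. Splitting into subsequences, we may therefore assume that
$$\sigma\ge50B/h,\qquad\text{where}\quad B=2\sqrt{\log(n/h)}\to\infty .$$

We repeat Section 3 on the event that the responses do not extend far beyond $[-B,B]$:
$$A=\Big\{\sum_i(|V_i|-B)_+\le h/8\Big\}.$$
We have $\mathbb E(|V_i|-B)_+\le\int_B^\infty e^{-x^2/2}dx\le e^{-B^2/2}=(h/n)^2$. By Markov's inequality, $A^c$ has probability at most $8h/n\to0$ under both hypotheses.

Let $\omega(v)=e^{-(|v|-B)_+}$. Then $\omega\le1$, $\int\omega(v)\,dv=2B+2$, and $\mathbf 1_A\le e^{h/8}\prod_i\omega(V_i)$. Keep just one factor $\omega$ in each cycle of $\tau$, and integrate the other variables as before. This gives
$$\mathbb E_V[F_q\mathbf 1_A]\le e^{h/8}\,\mathbb E_\tau\prod_Ca_{|C|},\qquad\text{where}\quad a_\ell=\int\omega(v)\,k_{q^\ell}(v,v)\,\gamma(dv).$$

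We know that $a_\ell\le1+x_\ell$. Bounding the exponential in (5) by $1$ also gives, for $B\ge4$,
$$a_\ell\le\frac{2B+2}{\sqrt{2\pi(1-q^{2\ell})}}\le B\sqrt{1+x_\ell}.$$
Use the first bound when $x_\ell\le1$ and the second otherwise. In both cases,
$$a_\ell\le1+2B\sqrt{x_\ell}\le1+\frac{2B}{\sigma\sqrt\ell}.$$
Since $\sum_\ell\ell^{-3/2}<3$, Lemma 6 gives $\mathbb E_V[F_q\mathbf 1_A]\le e^{h/8+6B/\sigma}\le e^{h/4}$. By (7), the same quantity is at most $e^W$.

For large $d$ we have $h/4\le\frac13d\log d$. So (6) and Lemma 7, with $\varepsilon=\frac12$, give $\mathbb E_0[L^2\mathbf 1_A]\le1+o(1)$. Also $\mathbb E_0[L\mathbf 1_A]=\mathbb P_1(A)\to1$. Hence $\mathbb E_0(L\mathbf 1_A-1)^2\to0$, and
$$2\,\mathrm{TV}(\mathbb P_0,\mathbb P_1)=\mathbb E_0|L-1|\le\mathbb E_0|L\mathbf 1_A-1|+\mathbb P_1(A^c)\to0. \qquad∎$$

## Appendix. The sliced-moment statistic

Here we prove [GWX, Theorem 2] for its original statistic. Conditioning on the responses replaces the multivariate normal approximation by the classical Berry–Esseen theorem.

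Let $H_k$ be the Hermite polynomials, orthonormal in $L^2(\gamma)$. In this appendix, put
$$M=\Big\lfloor\min\Big\{\sigma^{-2},\ \sqrt{\tfrac{d\log n}{\log\log n}}\,\log(d+1)\Big\}\Big\rfloor,$$
$$G_\lambda(u,v)=\sum_{k=1}^M\lambda^kH_k(u)H_k(v),\qquad Q(b)=\frac1n\sum_{i,j}G_\rho(\langle X_i,b\rangle,V_j).$$
Let $\mathcal N$ be any $M^{-1/2}$-net of the unit sphere with at most $M^{3d}$ points. Both the net of [GWX] and the grid of Section 2 qualify. The sliced-moment statistic is $\max_{b\in\mathcal N}Q(b)$.

**Proposition 8.** *Suppose that $d=o(\log n/\log\log n)$, $\sigma\to0$ and $\sigma^2\le10^{-4}/h$. Then rejecting when $\max_{b\in\mathcal N}Q(b)\ge M/6$ achieves strong detection in time $n^{1+o(1)}$.*

We use three textbook facts (see [O, Chapters 5, 9 and 11]).

- A standard pair with correlation $r$ satisfies $\mathbb E H_k(U)H_k(U')=r^k$.
- A polynomial $f$ of degree at most $M$ satisfies $\|f\|_{L^4(\gamma)}\le3^{M/2}\|f\|_{L^2(\gamma)}$.
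- (Berry–Esseen.) For centered i.i.d. $\xi_i$ of variance $s^2>0$, the distribution functions of $n^{-1/2}\sum_{i\le n}\xi_i$ and $N(0,s^2)$ differ by at most $\mathbb E|\xi_1|^3/(s^3\sqrt n)$.

*Proof.* The hypotheses give $M\to\infty$, $M=o(\log n)$, and eventually $M\ge1200h$. By (3), $|\mathcal N|\le e^{M/200}=n^{o(1)}$. The double sum in $Q(b)$ factors for each $k$, so the running time is $n^{1+o(1)}$.

For i.i.d. standard pairs $(U_i,U_i')$ with correlation $r$, and for $\lambda\in[0,1]$, we claim that
$$\frac1n\sum_{i,j}G_\lambda(U_i,U'_j)=\sum_{k=1}^M(\lambda r)^k+O_{\mathbb P}(\sqrt M). \tag{8}$$
The diagonal part has the stated mean and variance at most $(M3^M)^2/n\to0$. Each off-diagonal term $G_\lambda(U_i,U'_j)$ has second moment at most $M$ and mean zero in each argument. Two such terms are therefore orthogonal unless they have the same index set $\{i,j\}$. So the off-diagonal part has second moment at most $2M$, which proves (8).

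*Under $\mathbb P_1$*, condition on $\beta$ and $\tau$, and choose $b\in\mathcal N$ with $\langle b,\beta\rangle\ge1-1/(2M)$. Apply (8) with $\lambda=\rho$ and $r=\rho\langle b,\beta\rangle$. Each term $(\lambda r)^k$ is at least $(1+\sigma^2)^{-M}(1-\frac1{2M})^M\ge\frac1{2e}>\frac16$. So $Q(b)\ge M/6$ with probability tending to $1$.

*Under $\mathbb P_0$*, let $T_k=n^{-1/2}\sum_jH_k(V_j)$. By (8) with $\lambda=r=1$, we have $\sum_{k=1}^MT_k^2\le2M$ with probability tending to $1$. Condition on such a $V$. Then
$$Q(b)=n^{-1/2}\sum_if(\langle X_i,b\rangle),\qquad\text{where}\quad f=\sum_{k=1}^M\rho^kT_kH_k .$$
The polynomial $f$ is centered, $\|f\|_2^2\le2M$, and $\|f\|_3^3\le6^M\|f\|_2^3$. Berry–Esseen and the Gaussian tail bound give
$$\mathbb P_0(Q(b)\ge M/6\mid V)\le e^{-M/144}+6^M/\sqrt n\le2e^{-M/144}.$$
(This is trivial if $f=0$.) A union bound over the at most $e^{M/200}$ points of $\mathcal N$ finishes the proof. ∎
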